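\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Qdq}{Q^{\mathrm{dq}}_{\norm{\cdot},p,d}}
\newcommand{\Qvq}{Q^{\mathrm{vq}}_{\norm{\cdot},p,d}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the sharp rate for dual quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Pag\`es and Wilbertz on the sharp rate of optimal dual quantization, for every norm and every exponent $p>0$. Both bounds come from averaging over translations. Shifting a periodic grid gives the upper bound for singular and absolutely continuous distributions at once. Sliding a small window over an arbitrary grid gives the lower bound. Unbounded distributions are handled by one explicit sequence of grids, which also yields the extended Pierce Lemma without random quantization.
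\end{abstract}

\bigskip
\noindent{\em Keywords: dual quantization, quantization rate, Zador's Theorem, Pierce's Lemma, dithering.}

\section{Introduction}

Dual quantization, developed by Pag\`es and Wilbertz in~\cite{PW12}, replaces a point of $\R^d$ by a random point of a finite set without introducing any bias. Fix a norm $\norm{\cdot}$ on $\R^d$ and an exponent $p>0$. A {\em grid} is a nonempty finite set $\Gamma\subset\R^d$. A {\em splitting} of $\xi\in\R^d$ on $\Gamma$ is a family of weights $\lambda_x\ge0$, $x\in\Gamma$, with $\sum_x\lambda_x=1$ and $\sum_x\lambda_xx=\xi$. Its {\em cost} is $\sum_x\lambda_x\norm{x-\xi}^p$. The {\em local dual quantization error} is
\[
F_p(\xi;\Gamma)=\inf\Big\{\Big(\sum_{x\in\Gamma}\lambda_x\norm{x-\xi}^p\Big)^{\frac1p}:\ (\lambda_x)\text{ is a splitting of $\xi$ on $\Gamma$}\Big\}.
\]
It is infinite outside the convex hull of $\Gamma$. For unbounded distributions one therefore uses the {\em extended} local error
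\[
\bar F_p(\xi;\Gamma)=\begin{cases}F_p(\xi;\Gamma)&\text{if }\xi\in\conv(\Gamma),\\ \dist(\xi,\Gamma)&\text{otherwise.}\end{cases}
\]
For a random vector $X$, the optimal dual, extended dual and Voronoi quantization errors at level $n$ are
\begin{gather*}
d_{n,p}(X)=\inf_{\abs\Gamma\le n}\norm{F_p(X;\Gamma)}_{L^p},\qquad
\bar d_{n,p}(X)=\inf_{\abs\Gamma\le n}\norm{\bar F_p(X;\Gamma)}_{L^p},\\
e_{n,p}(X)=\inf_{\abs\Gamma\le n}\norm{\dist(X,\Gamma)}_{L^p}.
\end{gather*}
They depend only on the distribution $\mu$ of $X$. Throughout, $\mu=h.\lambda_d+\nu$ with $\nu$ singular with respect to the Lebesgue measure $\lambda_d$, and $\U$ is the uniform distribution on $[0,1]^d$. The behaviour of the Voronoi error is classical.

\begin{thm}[Zador]\label{thm:zador}
If $X\in L^{p'}_{\R^d}(\Prob)$ for some $p'>p$, then
\[
\lim_{n\to\infty}n^{\frac1d}e_{n,p}(X)=\Qvq\,\norm h_{\frac d{d+p}}^{\frac1p},\qquad\text{where}\quad\Qvq=\inf_{n\ge1}n^{\frac1d}e_{n,p}(\U).
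\]
\end{thm}

This is due to Zador~\cite{Z}, Bucklew and Wise~\cite{BW}, and Graf and Luschgy~\cite{GL}; see~\cite{LP} for $p<1$. We recall it for comparison only. Pag\`es and Wilbertz~\cite{PW} proved its analogue for $d_{n,p}$ and $\bar d_{n,p}$, which is Theorem~\ref{thm:main} below. Theirs is the only proof we know of; later work such as~\cite{JP} quotes the result from them. They follow the scheme of~\cite{GL}, which is still in use for other distortions~\cite{BP}. It treats in turn the uniform distribution, step densities, compactly supported densities, singular distributions and unbounded distributions. In the dual setting it needs three further tools: a ``firewall'' lemma, a lemma on the growth of the convex hulls of good grids, and an extension of Pierce's Lemma. The last one is obtained from several pages of estimates on Pareto order statistics.

The proof given here does not pass through special distributions. It rests on three observations.

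\smallskip
-- If a periodic grid is shifted uniformly at random, the expected error is the same at {\em every} point. The upper bound then involves $\mu$ only through the masses of finitely many cubes, and the singular part needs no separate treatment.

\smallskip
-- The error in a small window is bounded below in terms of the number of grid points near that window. Integrating over all positions of the window and applying H\"older's inequality gives $\norm h_{d/(d+p)}$ directly. The estimate is uniform in the grid, so there is no need to study good grids or their convex hulls.

\smallskip
-- A union of lattices on nested cubes satisfies a {\em pointwise} form of Pierce's Lemma.

\smallskip
Several ingredients are borrowed. Tiling by copies of a good grid, the allocation of points among cubes, and the use of a few extra points to cap the error or to cover the tails all belong to the classical scheme~\cite{BW,GL,PW}. Pulling distant grid points back along rays, as we do in Lemma~\ref{lem:window}, is the idea of the firewall lemma of~\cite{PW}; here all points are moved at once. The random shift is the subtractive dither of signal processing (see e.g.~\cite{ZF}). Sliding localization is familiar in mathematical physics~\cite{CLY}, and the use of a local density of grid points is in the spirit of~\cite{BJR}. Geometric shells are a standard way to exploit a moment assumption (see e.g.~\cite{FG}). No result of these works is used in the proof of Theorem~\ref{thm:main}, which needs only textbook integration theory.

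\smallskip
\noindent{\sc Notations}: $\bullet$ $\abs A$ is the cardinality of a set $A$, and $\abs x_\infty$ is the $\ell^\infty$-norm of $x\in\R^d$. Distances refer to $\norm\cdot$. All cubes have edges parallel to the axes.

\noindent$\bullet$ $s=\frac d{d+p}$, so that $\frac1s=1+\frac pd$, and $\norm h_s=\big(\int h^s\,d\lambda_d\big)^{1/s}$.

\noindent$\bullet$ $F^p$ and $\bar F^p$ stand for $(F_p)^p$ and $(\bar F_p)^p$.

\section{Main results and the range of exponents}

\subsection{Main results}

\begin{thm}[Pag\`es--Wilbertz]\label{thm:main}
Let $p>0$ and let $\norm\cdot$ be any norm on $\R^d$. The constant
\[
Q=\Qdq=\inf_{n\ge1}n^{\frac1d}d_{n,p}(\U)
\]
belongs to $(0,\infty)$, and the following statements hold.

\smallskip
\noindent$(a)$ If $X\in L^\infty_{\R^d}(\Prob)$, then
\[
\lim_{n\to\infty}n^{\frac1d}d_{n,p}(X)=\lim_{n\to\infty}n^{\frac1d}\bar d_{n,p}(X)=Q\,\norm h_{\frac d{d+p}}^{\frac1p}.
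\]
$(b)$ If $X\in L^{p'}_{\R^d}(\Prob)$ for some $p'>p$, then
\[
\lim_{n\to\infty}n^{\frac1d}\bar d_{n,p}(X)=Q\,\norm h_{\frac d{d+p}}^{\frac1p}<\infty.
\]
$(c)$ If $d=1$, the norm is the absolute value and $p\ge1$, then for every $n\ge2$
\[
d_{n,p}(\U)=\Big(\frac2{(p+1)(p+2)}\Big)^{\frac1p}\frac1{n-1},
\qquad\text{and}\qquad
Q^{\mathrm{dq}}_{\abs\cdot,p,1}=\Big(\frac{2^{p+1}}{p+2}\Big)^{\frac1p}Q^{\mathrm{vq}}_{\abs\cdot,p,1}.
\]
\end{thm}

The tails in claim $(b)$ are controlled by the next proposition. Its grids do not depend on any distribution.

\begin{prop}[Pointwise Pierce Lemma]\label{prop:pierce}
Let $p,\gamma>0$. There exist $c>0$ and grids $\Lambda_n$ with $\abs{\Lambda_n}\le n$, whose convex hulls increase to $\R^d$, such that
\[
\forall\,n\ge1,\ \forall\,\xi\in\R^d,\qquad\bar F_p(\xi;\Lambda_n)\le c\,n^{-\frac1d}(1+\norm\xi)^{1+\gamma}.
\]
\end{prop}

\subsection{Why is $p\ge1$ needed in claim $(c)$?}

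The theorem is announced in~\cite{PW} for all $p>0$, and we prove $(a)$ and $(b)$ in that generality. Claim $(c)$, however, is false for $p<1$. In that range Lemma~\ref{lem:far} below gives
\begin{equation}\label{eq:smallp}
d_{n+d+1,p}(X)\le e_{n,p}(X)\le d_{n,p}(X)\qquad\text{for every bounded }X.
\end{equation}
When $d=1$ we have $e_{n,p}(\U)=(p+1)^{-1/p}/(2n)$, by~\eqref{eq:volume} below. Hence $Q^{\mathrm{dq}}_{\abs\cdot,p,1}=Q^{\mathrm{vq}}_{\abs\cdot,p,1}$ for $p<1$, whereas $2^{p+1}>p+2$.

\section{Dual quantization: basic properties}\label{sec:basic}

Multiplying the norm by a constant multiplies all errors by that constant. So we may and do assume that, for some $\kappa\ge1$,
\[
\abs x_\infty\le\norm x\le\kappa\abs x_\infty,\qquad x\in\R^d.
\]
The weights range over a compact set. Hence the infimum defining $F_p$ is attained when it is finite, and $F_p(\cdot\,;\Gamma)$ is lower semicontinuous, thus Borel. We shall use three immediate consequences of the definitions.

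\begin{itemize}
\item{\em Monotonicity.} One has $\dist(\xi,\Gamma)\le\bar F_p(\xi;\Gamma)\le F_p(\xi;\Gamma)$. Adding points to $\Gamma$ does not increase $F_p$. Adding points of $\conv(\Gamma)$ does not increase $\bar F_p$.

\item{\em Scaling.} For $a\in\R^d$ and $t>0$, one has $F_p(a+t\xi;a+t\Gamma)=tF_p(\xi;\Gamma)$, and likewise for $\bar F_p$. So, by the definition of $Q$, every cube $C$ of edge $\ell$ and every grid $A$ satisfy
\begin{equation}\label{eq:cube}
\ell^{-d}\int_CF^p(\xi;A)\,d\xi\ge Q^p\ell^p\abs A^{-\frac pd}.
\end{equation}

\item{\em Lattices.} Cut a closed cube $C$ of edge $\ell$ into $k^d$ equal cubes, and let $\Lat(C,k)$ be the set of their $(k+1)^d$ vertices. Every $y\in C$ is a convex combination of points of $\Lat(C,k)$ at distance at most $\kappa\ell/k$ from $y$. In particular,
\begin{equation}\label{eq:lattice}
F_p\big(y;\Lat(C,k)\big)\le\kappa\ell/k,\qquad y\in C.
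\end{equation}
\end{itemize}

By~\eqref{eq:lattice}, $Q<\infty$. If $\abs\Gamma\le n$, the set $\{\dist(\cdot,\Gamma)\le r\}$ has volume at most $n(2r)^d$. Therefore
\begin{equation}\label{eq:volume}
e_{n,p}(\U)^p\ge\int_0^\infty pr^{p-1}\big(1-n(2r)^d\big)_+\,dr=\frac d{d+p}\,2^{-p}n^{-\frac pd},
\end{equation}
and $Q>0$ because $d_{n,p}\ge e_{n,p}$. On $(\R,\abs\cdot)$, the grid $\{\frac{2i-1}{2n}:1\le i\le n\}$ gives equality in~\eqref{eq:volume}.

When $p<1$, a few remote points remove the bias of the nearest neighbour at almost no cost.

\begin{lemma}\label{lem:far}
Let $p<1$, let $A$ be a grid and let $B\subset\R^d$ be bounded. There is a set $S$ of $d+1$ points such that, uniformly in $\xi\in B$,
\[
F^p(\xi;A\cup tS)\le\dist(\xi,A)^p+O(t^{p-1})\qquad\text{as }t\to\infty.
\]
\end{lemma}

\begin{proof}
Let $x\in A$ be nearest to $\xi$, and put $y=\xi+t(\xi-x)$, so that $\xi=\frac t{t+1}x+\frac1{t+1}y$. For $\xi\in B$ and $t\ge1$, the point $y/t$ stays in a bounded set, hence in a fixed simplex $\conv(S)$. Splitting $y$ on $tS$ gives a splitting of $\xi$ of cost at most $\norm{x-\xi}^p+\frac1{t+1}\max_{w\in S}\norm{tw-\xi}^p$.
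\end{proof}

\section{A pointwise Pierce Lemma}

\begin{proof}[Proof of Proposition~\ref{prop:pierce}]
For $n<2^{d+1}$ the grid $\Lambda_n=\{0\}$ will do. Otherwise, let $J\ge0$ be the largest integer with $2^{d+1}2^{Jd}\le n$, so that $2^{-J}\le8n^{-1/d}$. Put $\rho=2^{1/\gamma}$, $B_j=[-\rho^j,\rho^j]^d$ and
\[
\Lambda_n=\bigcup_{j=0}^J\Lat\big(B_j,2^{J-j}\big).
\]
Then $\abs{\Lambda_n}\le\sum_{j=0}^J2^d2^{(J-j)d}\le n$ and $\conv(\Lambda_n)=B_J$.

Given $\xi$, let $j\ge0$ be the least integer with $\xi\in B_j$. We claim that
\[
\bar F_p(\xi;\Lambda_n)\le2\kappa\rho^j\,2^{j-J}=2\kappa\,2^{-J}(\rho^j)^{1+\gamma}.
\]
If $j\le J$, this follows from~\eqref{eq:lattice}. If $j>J$, the left side is $\dist(\xi,\Lambda_n)$, which is at most $2\kappa\rho^j$ because $\Lambda_n\subset B_j$. Since $\rho^j\le\rho(1+\norm\xi)$, the proposition follows.
\end{proof}

\begin{remark}
Take $\gamma=\eta/p$ and integrate the $p$-th power of the bound against the distribution of $(X-a)/\norm{X-a}_{L^{p+\eta}}$. By scaling, $\bar d_{n,p}(X)\le c'n^{-1/d}\inf_a\norm{X-a}_{L^{p+\eta}}$, with $c'$ independent of $X$ and $n$. This is the extended Pierce Lemma \cite[Proposition~2$(a)$]{PW}.
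\end{remark}

\section{Proof of the sharp rate}

In this section $D=[-R,R)^d$, with $R$ large enough that $\mu(D)>0$.

\subsection{Upper bound: shifting the grid}

\begin{prop}[Upper bound on a cube]\label{prop:upper}
For every $\varepsilon>0$ there are grids $\Gamma_n$ with $\abs{\Gamma_n}\le n$, all contained in one bounded set, such that
\[
\limsup_{n\to\infty}n^{\frac pd}\int_DF^p(\xi;\Gamma_n)\,\mu(d\xi)\le Q^p\norm{h\mathbf 1_D}_s+\varepsilon.
\]
\end{prop}

\begin{proof}
Fix a grid $G$ such that $I_G=\int_{[0,1)^d}F^p(u;G)\,du$ is finite.

\smallskip
\noindent{\sc Step 1} ({\em One cube}). Let $C=a+[0,\ell)^d$, let $k\ge1$ be an integer and put $\delta=\ell/k$. For $v\in[0,1)^d$, consider the grid
\[
\Gamma^v=\bigcup_{z\in\{-1,\dots,k-1\}^d}\big(a+\delta(z+v+G)\big).
\]
It lies in a bounded set that does not depend on $k$ or $v$. Every $\xi\in C$ can be written $\xi=a+\delta(z+v+u)$, where $z\in\{-1,\dots,k-1\}^d$ and $u=u(\xi,v)\in[0,1)^d$ is the fractional part of $(\xi-a)/\delta-v$. By monotonicity and scaling,
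\[
F^p(\xi;\Gamma^v)\le\delta^pF^p\big(u(\xi,v);G\big).
\]
If $v$ is uniformly distributed on $[0,1)^d$, then so is $u(\xi,v)$, for every fixed $\xi$. By Fubini's Theorem, there is a value of $v$ for which $\Gamma_C=\Gamma^v$ satisfies
\begin{equation}\label{eq:shift}
\int_CF^p(\xi;\Gamma_C)\,\mu(d\xi)\le I_G\,\mu(C)\,\ell^pk^{-p},\qquad\abs{\Gamma_C}\le\abs G(k+1)^d.
\end{equation}

\noindent{\sc Step 2} ({\em Allocation}). Cut $D$ into $m^d$ equal half-open cubes $C$, of edge $\ell=2R/m$, and discard those with $\mu(C)=0$. Put
\[
w_C=\big(\mu(C)\ell^p\big)^s,\qquad W_m=\sum_Cw_C.
\]
For large $n$, define $t>0$ by $\abs G\sum_C(t\,w_C^{1/d}+2)^d=n$. Then $n/t^d\to\abs GW_m$ as $n\to\infty$. Apply Step~1 in each cube $C$ with $k=\lceil t\,w_C^{1/d}\rceil$, and let $\Gamma_n=\bigcup_C\Gamma_C$. By~\eqref{eq:shift}, $\abs{\Gamma_n}\le n$ and
\[
\int_DF^p(\xi;\Gamma_n)\,\mu(d\xi)\le I_G\,t^{-p}\sum_Cw_C^{\frac1s-\frac pd}=I_G\,t^{-p}\,W_m.
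\]
Consequently,
\[
\limsup_{n\to\infty}n^{\frac pd}\int_DF^p(\xi;\Gamma_n)\,\mu(d\xi)\le\abs G^{\frac pd}I_G\,W_m^{\frac1s}.
\]

\noindent{\sc Step 3} ({\em Choice of $G$ and $m$}). By definition, $\inf_G\abs G^{p/d}I_G=Q^p$. Moreover $W_m=\int_Dh_m^s\,d\lambda_d$, where $h_m=\sum_C\mu(C)\ell^{-d}\mathbf 1_C$. Lebesgue's differentiation theorem for measures \cite[Theorem~7.14]{R} says that, for $\lambda_d$-almost every $x$, $\mu(C)/\lambda_d(C)\to h(x)$ as cubes $C\ni x$ shrink to $x$. Thus $h_m\to h$ almost everywhere on $D$. The functions $h_m^s$ are bounded in $L^{1/s}(D)$ and $1/s>1$, so they are uniformly integrable. Hence $W_m\to\int_Dh^s\,d\lambda_d$, and a suitable choice of $G$ and $m$ completes the proof.
\end{proof}

\subsection{Lower bound: sliding a window}

We first show that~\eqref{eq:cube} nearly survives if the error is truncated and only the grid points close to the cube are counted.

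\begin{lemma}[One window]\label{lem:window}
Let $M\ge\kappa$ be an integer, and put $b_M=(M+1)^{2d}+d+1$. Let $\delta>0$, and let $C\subset C'$ be concentric closed cubes of edges $\ell=M^2\delta$ and $\ell+2M\delta$. Then every grid $\Gamma$ satisfies
\[
\ell^{-d}\int_C\min\big(F_p(\xi;\Gamma),\kappa\delta\big)^p\,d\xi\ge\Big(\frac{Q\,\ell}{1+\kappa/M}\Big)^p\big(\abs{\Gamma\cap C'}+b_M\big)^{-\frac pd}.
\]
\end{lemma}

\begin{proof}
The lattice $\Lat=\Lat(C',M^2+2M)$ has mesh $\delta$ and $(M+1)^{2d}$ points. Let $A=(\Gamma\cap C')\cup\Lat$ and $\xi\in C$. By~\eqref{eq:lattice}, $\dist(\xi,A)\le F_p(\xi;A)\le\kappa\delta$. Every point outside the interior of $C'$ is at distance at least $M\delta$ from $\xi$.

\smallskip
\noindent{\em Case $p\ge1$.} In view of~\eqref{eq:cube}, it suffices to prove that $F_p(\xi;A)\le(1+\kappa/M)F_p(\xi;\Gamma)$. Let $(\lambda_x)$ be a splitting of $\xi$ on $\Gamma$. Move each $x$ to $y_x=\xi+\theta_x(x-\xi)$, where $\theta_x=1$ if $x\in C'$, and otherwise $\theta_x\in(0,1)$ is chosen so that $y_x\in\partial C'$. Give $y_x$ the weight $\lambda_x/(Z\theta_x)$, with $Z=\sum_x\lambda_x/\theta_x\ge1$. The barycentre is still $\xi$, and the new cost is
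\[
\frac1Z\sum_x\lambda_x\theta_x^{p-1}\norm{x-\xi}^p\le\sum_x\lambda_x\norm{x-\xi}^p.
\]
Now split each moved point $y_x$ on points $w\in\Lat$ with $\norm{w-y_x}\le\kappa\delta$. Since $\norm{y_x-\xi}\ge M\delta$, we have $\norm{w-\xi}\le(1+\kappa/M)\norm{y_x-\xi}$. The result is a splitting of $\xi$ on $A$, and the cost has been multiplied by at most $(1+\kappa/M)^p$.

\smallskip
\noindent{\em Case $p<1$.} The points of $\Gamma\setminus A$ are at distance at least $M\delta\ge\kappa\delta\ge\dist(\xi,A)$ from $\xi$. So $\dist(\xi,A)\le\dist(\xi,\Gamma)$, and hence $\dist(\xi,A)\le\min(F_p(\xi;\Gamma),\kappa\delta)$. Apply~\eqref{eq:cube} to the grid $A\cup tS$ of Lemma~\ref{lem:far}, with $B=C$, and let $t\to\infty$. This gives
\[
\ell^{-d}\int_C\dist(\xi,A)^p\,d\xi\ge Q^p\ell^p(\abs A+d+1)^{-\frac pd}.\qedhere
\]
\end{proof}

\begin{prop}[Lower bound]\label{prop:lower}
For every random vector $X$,
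\[
\liminf_{n\to\infty}n^{\frac pd}\,\bar d_{n,p}(X)^p\ge Q^p\norm h_s.
\]
\end{prop}

\begin{proof}
Fix $D$ and an integer $M\ge\kappa$, and let $g=h\mathbf 1_D$. Put $\delta=Mn^{-1/d}$ and $\ell=M^2\delta$, and let $C\subset C'$ be the cubes of Lemma~\ref{lem:window} centred at $0$. For a grid $\Gamma$ with $\abs\Gamma\le n$, define
\[
f(\xi)=n^{\frac pd}\min\big(F_p(\xi;\Gamma),\kappa\delta\big)^p,\qquad\tilde f(x)=\ell^{-d}\int_Cf(x+y)\,dy.
\]
Note that $0\le f\le(\kappa M)^p$. Below, $o(1)$ denotes a quantity that tends to $0$ as $n\to\infty$, uniformly in $\Gamma$.

\smallskip
\noindent{\sc Step 1} ({\em From $\bar F$ to $f$}). Let $K_0=\conv(\Gamma)$ and $K_i=K_{i-1}+[-\kappa\delta,\kappa\delta]\,\mathbf e_i$, where $\mathbf e_1,\dots,\mathbf e_d$ is the canonical basis. On $K_0$ we have $\bar F_p=F_p$, and outside $K_d=K_0+[-\kappa\delta,\kappa\delta]^d$ we have $\bar F_p\ge\kappa\delta$. So $f\le n^{p/d}\bar F^p(\cdot\,;\Gamma)$ outside $K_d\setminus K_0$. Since $K_{i-1}$ is convex, each line parallel to $\mathbf e_i$ meets $K_i\setminus K_{i-1}$ in a set of length at most $2\kappa\delta$. Hence
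\[
\lambda_d\big(D\cap(K_d\setminus K_0)\big)\le2d\kappa\delta\,(2R)^{d-1}=o(1).
\]
As $g$ is integrable and vanishes outside $D$, and $f\le(\kappa M)^p$, it follows that
\[
n^{\frac pd}\int\bar F^p(\xi;\Gamma)\,\mu(d\xi)\ge\int fg\,d\lambda_d-o(1).
\]

\noindent{\sc Step 2} ({\em From $f$ to $\tilde f$}). By Fubini's Theorem and the continuity of translations in $L^1(\lambda_d)$,
\[
\Big|\int\tilde fg\,d\lambda_d-\int fg\,d\lambda_d\Big|\le(\kappa M)^p\sup_{y\in C}\norm{g(\cdot-y)-g}_{L^1}=o(1).
\]

\noindent{\sc Step 3} ({\em Counting}). Let $N(x)=\abs{\Gamma\cap(x+C')}+b_M$. A given grid point lies in $x+C'$ for a set of $x$ of volume $\lambda_d(C')$. Since $n\ell^d=M^{3d}$,
\[
\int_DN\,d\lambda_d\le n\lambda_d(C')+b_M\lambda_d(D)=n\ell^d\,\tau_M,\qquad\tau_M=\Big(1+\frac2M\Big)^d+\frac{b_M\lambda_d(D)}{M^{3d}}.
\]
H\"older's inequality, applied on $D$ to $g^s=(gN^{-p/d})^sN^{1-s}$, gives
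\[
\int gN^{-\frac pd}\,d\lambda_d\ge\norm g_s\Big(\int_DN\,d\lambda_d\Big)^{-\frac pd}\ge\norm g_s\,(n\ell^d\tau_M)^{-\frac pd}.
\]
Lemma~\ref{lem:window} for the window $x+C$ reads $\tilde f(x)\ge Q^p(1+\kappa/M)^{-p}(n\ell^d)^{p/d}N(x)^{-p/d}$. We multiply by $g(x)$, integrate, and use Steps~1 and~2 to get
\[
n^{\frac pd}\int\bar F^p(\xi;\Gamma)\,\mu(d\xi)\ge\frac{Q^p\norm g_s}{(1+\kappa/M)^p\,\tau_M^{p/d}}-o(1).
\]
Take the infimum over $\Gamma$ and let $n\to\infty$. Then let $M\to\infty$, so that $\tau_M\to1$. Finally, $\norm g_s$ increases to $\norm h_s$ as $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We saw in Section~\ref{sec:basic} that $0<Q<\infty$. Since $d_{n,p}\ge\bar d_{n,p}$, Proposition~\ref{prop:lower} gives the lower bounds in $(a)$ and $(b)$.

\smallskip
\noindent$(a)$ The upper bound is Proposition~\ref{prop:upper}, with $R$ so large that $\mu(D)=1$.

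\smallskip
\noindent$(b)$ Fix $\varepsilon\in(0,1)$ and $D$. Take $\Gamma_n$ from Proposition~\ref{prop:upper}, and $\Lambda_n$ from Proposition~\ref{prop:pierce} with $\gamma=p'/p-1$. Let $n_1=\lfloor(1-\varepsilon)n\rfloor$, $n_2=\lfloor\varepsilon n\rfloor$ and $\Gamma=\Gamma_{n_1}\cup\Lambda_{n_2}$. For large $n$ we have $\Gamma_{n_1}\subset\conv(\Lambda_{n_2})$. By monotonicity, $\bar F_p(\cdot\,;\Gamma)$ is then bounded both by $F_p(\cdot\,;\Gamma_{n_1})$ and by $\bar F_p(\cdot\,;\Lambda_{n_2})$. Using the first bound on $D$ and the second on $D^c$, we obtain
\[
\limsup_{n\to\infty}n^{\frac pd}\,\bar d_{n,p}(X)^p\le\frac{Q^p\norm h_s+\varepsilon}{(1-\varepsilon)^{p/d}}+\frac{c^p}{\varepsilon^{p/d}}\int_{D^c}(1+\norm\xi)^{p'}\mu(d\xi).
\]
Let $R\to\infty$ and then $\varepsilon\to0$. The limit is finite by Proposition~\ref{prop:pierce}.

\smallskip
\noindent$(c)$ This computation is known (see \cite[Section~5.1]{PW12} and~\cite{JP}), and we include it for completeness. Let $\abs\Gamma\le n$. If the mean error is finite, $\Gamma$ has a point in $(-\infty,0]$ and a point in $[1,\infty)$. It therefore cuts $[0,1]$ into at most $n-1$ intervals. Let $[a,b]$ be one of them and let $\xi\in[a,b]$. Let $\varphi$ be the affine function that agrees with $x\mapsto\abs{x-\xi}^p$ at $a$ and $b$. By convexity, $\varphi(x)\le\abs{x-\xi}^p$ outside $(a,b)$, hence on $\Gamma$. Averaging over any splitting of $\xi$ gives
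\[
F^p(\xi;\Gamma)\ge\varphi(\xi)=\frac{(b-\xi)(\xi-a)^p+(\xi-a)(b-\xi)^p}{b-a},
\]
with equality if $a,b\in\Gamma$. The integral of the right side over $[a,b]$ is $\frac{2(b-a)^{p+1}}{(p+1)(p+2)}$. By Jensen's inequality, the sum of $(b-a)^{p+1}$ over the intervals is at least $(n-1)^{-p}$. Equality holds throughout for $\Gamma=\{\frac i{n-1}:0\le i\le n-1\}$, which proves the first formula. The second follows, since $Q^{\mathrm{vq}}_{\abs\cdot,p,1}=\frac12(p+1)^{-1/p}$ by the equality case of~\eqref{eq:volume}.\hfill$\Box$

\section{Concluding remarks}

The moment assumption enters only through the tail integral in the proof of $(b)$. The lower bound holds for every distribution, even when $\norm h_s=\infty$, and neither bound needs any assumption on the support.

Pag\`es and Wilbertz ask in~\cite{PW} whether $\Qdq/\Qvq\to1$ as $d\to\infty$. For $p<1$, inequality~\eqref{eq:smallp} and Theorems~\ref{thm:zador} and~\ref{thm:main} show that this ratio equals $1$ in every dimension. For $p\ge1$ our argument does not address the question.

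\end{document}
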